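# A Sharp Reverse Entropy Power Inequality and the Dirty Multiple-Access Channel at Low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new converse is given for the Gaussian dirty multiple-access channel with strong interference. At low signal-to-noise ratio, the lattice strategy for this channel needs between 3.3 and 4.4 dB more power than the single-user bound predicts. We show that all but 0.43 dB of this loss is unavoidable, for arbitrary codes and any number of users. The converse rests on a new entropy inequality: if $\mathbb E[A|T]=T$ and $Z$ is an independent standard Gaussian vector, then $h(A)\le h(T+Z)+\mathbb E\|A-T\|^2/(2e)$. The constant $2e$ is optimal in every dimension. The exact low-SNR capacity remains open, but it is now determined to within 10.4 percent.

## I. Introduction

Costa [1] showed that additive interference known to the transmitter does not reduce the capacity of a Gaussian channel. The situation changes when this knowledge is distributed. In the *dirty multiple-access channel* (dirty MAC), the interference is a sum of $K$ independent terms, and each transmitter knows only one of them. The model was studied by Philosof, Zamir, Erez and Khisti [2] and is a standard example of the advantage of structured codes. Under strong interference, random binning with Gaussian auxiliary variables achieves no positive rate [3]. Lattice codes do, because the receiver can decode a sum of lattice points without resolving its terms.

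With equal powers $P$ and unit noise variance, the lattice strategy achieves the sum rate $\frac12\log(\frac1K+P)$, improved by time sharing when $P$ is small. To our knowledge, the best published converse is the single-user bound $\frac12\log(1+P)$ of [2]. The two differ by less than half a bit, but such a statement says little when the rates themselves are small. At low SNR they differ by a factor that grows from $2.15$ for two users to $e$ for many users. It has been open whether any part of this factor is a property of the channel.

The main contribution of this paper is a converse showing that most of it is. For two users, every code needs at least 2.90 dB more power than the single-user bound predicts, while the lattice strategy needs 3.34 dB more. For every $K$ the remaining gap is below 0.43 dB, and it decreases like $1/K$. We do not close this gap, so the paper stops short of an exact capacity formula. The entropy inequality behind the converse is sharp.

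The basic idea is the following. The single-user bound compares the channel output with a reference signal from which one user's input has been removed. This signal contains that user's interference untouched, so its entropy is large. The comparison costs half the squared distance between the reference signal and the noiseless output. We choose the removed user at random. A large part of the displacement then has conditional mean zero, and we prove that this part is cheaper by a factor of $e$.

Achievable rates for variants of the dirty MAC are given in [4] and [5]. The latter uses compute-and-forward [6]. Reverse entropy power inequalities usually require a convexity assumption on the distributions, as in [7], whereas ours requires a martingale condition.

Several ingredients of our proof come from earlier work. The main one is the improved logarithmic Sobolev inequality of Fathi, Indrei and Ledoux [8]. Differentiating along a family of exponents goes back to Gross [9], and passing from such a family to a transport cost goes back to Bobkov, Gentil and Ledoux [10]. Costs that depend on a conditional mean were studied in [11]. Improvements of Gaussian inequalities under centering appear in the work of Nakamura and Tsuji [12]. Correlating the noises in a converse is an idea of Sato [13].

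Section II describes the model, and Section III recalls the known bounds. Section IV states and proves the entropy inequality. Section V applies it to the dirty MAC. Technical lemmas are proved in the appendices.

Logarithms are natural, and $[a:b]$ denotes $\{a,\ldots,b\}$. We write $h$ for differential entropy, with the value $-\infty$ when there is no density, and $D(f\|g)$ for relative entropy. The relative Fisher information is $J(f\|g):=\int f\|\nabla\log(f/g)\|^2$.

## II. System Model and Problem Statement

We consider $K\ge2$ transmitters and one receiver. The output of $n$ channel uses is

$$Y=\sum_{k=1}^K(X_k+S_k)+Z,\tag{1}$$

where $S_k\sim\mathcal N(0,Q\mathbf I_n)$ and $Z\sim\mathcal N(0,\mathbf I_n)$ are mutually independent.

**Definition 1 (Dirty MAC).** Transmitter $k$ has a uniformly distributed message $W_k$ of rate $R_k$. The messages are independent of each other, of the interferences and of the noise. The input $X_k$ is a function of $(W_k,S_k)$ and satisfies $\mathbb E\|X_k\|^2\le nP_k$. The receiver must recover $W:=(W_1,\ldots,W_K)$ from $Y$ with vanishing average error probability.

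Let $C(\underline P,Q)$ be the supremum of the achievable sum rates, where $\underline P:=(P_1,\ldots,P_K)$. The sum capacity under strong interference is

$$C(\underline P):=\limsup_{Q\to\infty}C(\underline P,Q).$$

We write $C_K(P)$ when all powers equal $P$. The terminals may share random dithers. In the converse proofs these can be added to the conditioning variable $W$ with no other change, so we omit them.

**Definition 2 (Wideband loss).** The wideband loss of the $K$-user dirty MAC is

$$\Gamma_K:=\inf_{P>0}\frac{P}{2C_K(P)}.$$

By time sharing, the infimum is approached as $P\to0$. For a point-to-point Gaussian channel the same ratio equals one. Hence $\Gamma_K$ is the factor by which each transmitter's minimum energy per bit of sum rate exceeds the Shannon limit of $-1.59$ dB. Our aim is to bound $\Gamma_K$.

## III. Conventional Bounds

In this section we recall the two bounds of [2] and evaluate them at low SNR.

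**Proposition 1 (Single-user bound [2]).** The sum capacity satisfies

$$C(\underline P)\le\tfrac12\log\big(1+\min_kP_k\big).$$

This gives $\Gamma_K\ge1$.

The lattice strategy uses a lattice $\Lambda$ of second moment $P$ and can be summarized as follows.

- **Encoders.** User $k$ sends $X_k=[V_k-\alpha S_k+d_k]\bmod\Lambda$, where $V_k$ is its codeword and $d_k$ is a dither.
- **Decoder.** The receiver forms $[\alpha Y-\sum_kd_k]\bmod\Lambda$. This removes the interference and leaves $\sum_kV_k$ in noise of variance $\alpha^2+K(1-\alpha)^2P$.

Optimizing $\alpha$ gives the next result.

**Proposition 2 (Lattice strategy [2]).** $C_K(P)$ is at least the upper concave envelope of $\max\{0,\frac12\log(\frac1K+P)\}$.

Let $L_K$ be the unique solution in $(1,e)$ of

$$L(1-\log L)=1/K.\tag{2}$$

The envelope equals $P/(2L_K)$ for $P\le L_K-1/K$. The known bounds therefore give

$$1\le\Gamma_K\le L_K,$$

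where $L_2\approx2.156$ and $L_K$ increases to $e$.

## IV. A Sharp Reverse Entropy Power Inequality

In this section we prove the inequality on which the converse is based. It makes no reference to the dirty MAC.

### A. Preliminaries

We use one result from the literature. Let $\gamma$ be the standard Gaussian density on $\mathbb R^n$. Let $f$ be a density with mean zero that satisfies the Poincaré inequality $\lambda\operatorname{Var}_f(\varphi)\le\mathbb E_f\|\nabla\varphi\|^2$ for all smooth $\varphi$, where $0<\lambda<1$. Then [8, Theorem 1] states that

$$D(f\|\gamma)\le\frac{1-\lambda+\lambda\log\lambda}{2(1-\lambda)^2}\,J(f\|\gamma).$$

The Poincaré inequality holds whenever $-\nabla^2\log f\succeq\lambda\mathbf I$ [14]. Define

$$r(\kappa):=\frac{\kappa-\log(1+\kappa)}{\kappa^2},\qquad\kappa>0.$$

Taking $\lambda=1/(1+\kappa)$ and rescaling gives the form we need.

**Lemma 1.** Let $f$ be a smooth positive density with mean $\mu$ and $-\nabla^2\log f\succeq\frac1{t(1+\kappa)}\mathbf I$. Let $g$ be the density of $\mathcal N(\mu,t\mathbf I)$. Then

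$$D(f\|g)\le\tfrac12(1+\kappa)\,r(\kappa)\,t\,J(f\|g).$$

We also use the fact that $h$ is upper semicontinuous under weak convergence of laws with bounded second moments. To see this, write $h(f)=-D(f\|g)+\mathbb E_f\|Y\|+\text{const}$ with $g(y)\propto e^{-\|y\|}$. Relative entropy is lower semicontinuous, and the first moments converge.

### B. Main Result

Suppose a vector $A$ is obtained from $T$ in two steps. The first step moves $T$ to an arbitrary vector $M$. The second adds an increment of conditional mean zero. The theorem bounds the entropy gained in this way, measured against the entropy of $T$ in unit Gaussian noise.

**Theorem 1.** Let $T,M,A$ be square-integrable random vectors in $\mathbb R^n$ with $\mathbb E[A|T,M]=M$. Let $Z\sim\mathcal N(0,\mathbf I)$ be independent of $T$. Then

$$h(A)\le h(T+Z)+\frac12\,\mathbb E\|M-T\|^2+\frac1{2e}\,\mathbb E\|A-M\|^2.\tag{3}$$

We add some comments on this result.

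- The choice $M=A$ is always allowed. It gives $h(A)\le h(T+Z)+\frac12\mathbb E\|A-T\|^2$, which is the linearized form of the argument behind Proposition 1.
- The choice $M=T$ gives the inequality in the abstract. It applies, for example, when $T$ is the centroid reconstruction of $A$ by any vector quantizer.
- The bound has no term that depends on the dimension. This is what makes it useful at low SNR, where the rate per dimension is small.
- By averaging, (3) holds with both entropies conditioned on a variable $W$, provided that $\mathbb E[A|T,M,W]=M$ and $Z$ is independent of $(T,W)$.
- If $Z$ has a nonsingular covariance $\Sigma$, then (3) holds with $\|x\|^2$ replaced by $x^{\mathsf T}\Sigma^{-1}x$. To see this, apply the theorem after multiplying every vector by $\Sigma^{-1/2}$. The Jacobians cancel.

### C. On the Optimal Constants

Neither constant in (3) can be reduced, whatever value is given to the other.

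Take $T=M=0$ and $A\sim\mathcal N(0,e\mathbf I)$. Then $h(A)-h(Z)=n/2=\mathbb E\|A\|^2/(2e)$, so equality holds.

Next take $T\sim\mathcal N(0,x\mathbf I)$ and $A=M=(1+1/x)T$. Then

$$h(A)-h(T+Z)=\tfrac n2\log(1+1/x),\qquad\mathbb E\|M-T\|^2=n/x.$$

The ratio of these quantities tends to $\frac12$ as $x\to\infty$.

### D. Proof of Theorem 1

We first treat a vector $T=x_U$, where $U$ takes finitely many values $j\in[1:s]$ with probabilities $p_j>0$. The plan is to maximize the output entropy over all channels from $U$, with a penalty for departing from additive Gaussian noise. We then weaken the penalty at a rate for which the maximum cannot increase.

Let $\mathbf f=(f_1,\ldots,f_s)$ be densities with finite second moments and finite entropies, and let $\mu_j$ be the mean of $f_j$. In this subsection $Y$ denotes a vector with density $f_j$ given $U=j$, and $f:=\sum_jp_jf_j$ is its marginal density. Define

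$$V:=\mathbb E\|Y-\mu_U\|^2,\qquad B:=\mathbb E\|\mu_U-x_U\|^2,$$

$$D_t:=\sum_jp_jD\big(f_j\,\|\,\mathcal N(\mu_j,t\mathbf I)\big)=\frac n2\log2\pi t+\frac V{2t}-h(Y|U).\tag{4}$$

For $\kappa>0$ we set

$$t=t(\kappa):=e\,(1+\kappa)^{-1-1/\kappa}.$$

Differentiation gives $t'=-r(\kappa)\,t$. The function $t$ decreases from $1$ to $0$, and $\kappa t\to e$ as $\kappa\to\infty$. Finally, let

$$F_\kappa(\mathbf f):=h(Y)-\frac{D_t}\kappa-\frac B{2(1-t)},\qquad H(\kappa):=\sup_{\mathbf f}F_\kappa(\mathbf f).\tag{5}$$

**Lemma 2.** The following statements hold.

(a) $H$ is finite and continuous on $(0,\infty)$, and the supremum in (5) is attained.

(b) For a maximizer, there are constants $c_j$ such that

$$\log f_j(y)=c_j-\kappa\log f(y)-\frac{\|y-\mu_j\|^2}{2t}-\frac{\kappa\,(\mu_j-x_j)^{\mathsf T}y}{1-t}.\tag{6}$$

(c) $\limsup_{\kappa\to0}H(\kappa)\le h(T+Z)$.

*Proof:* See Appendix A. ∎

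We now show that $H$ is non-increasing. Fix $\kappa$ and a maximizer $\mathbf f$. Multiplying the exponential of (6) by $p_jf^\kappa$ and summing over $j$ gives

$$(1+\kappa)\log f(y)+\frac{\|y\|^2}{2t}=\log\sum_je^{\ell_j^{\mathsf T}y+c_j'}$$

for some vectors $\ell_j$ and constants $c_j'$. The right side is smooth and convex, with bounded gradient. Hence all the densities are smooth with Gaussian tails, which justifies the integrations by parts below. Moreover $\nabla^2\log f\succeq-\frac1{t(1+\kappa)}\mathbf I$, so (6) yields

$$-\nabla^2\log f_j=\frac1t\mathbf I+\kappa\nabla^2\log f\succeq\frac1{t(1+\kappa)}\mathbf I.\tag{7}$$

Define the scores $\rho:=\nabla\log f(Y)$ and $\sigma:=\nabla\log f_U(Y)$, and put

$$\bar\rho:=\mathbb E[\rho|U],\qquad\tilde\rho:=\rho-\bar\rho,\qquad a:=\mathbb E\|\bar\rho\|^2,\qquad b:=\mathbb E\|\tilde\rho\|^2.$$

Since $\mathbb E[\sigma|U]=0$, differentiating (6) shows that $\bar\rho=-(\mu_U-x_U)/(1-t)$. It follows that

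$$a=\frac B{(1-t)^2},\qquad\sigma=-\frac{Y-\mu_U}t-\kappa\tilde\rho.\tag{8}$$

Let $q:=-\mathbb E[\tilde\rho^{\mathsf T}(Y-\mu_U)]$. Integration by parts gives $\mathbb E[\sigma^{\mathsf T}(Y-\mu_U)]=-n$. By (8), this reads

$$V/t-n=\kappa q.$$

Next, $\nabla f=\sum_jp_j\nabla f_j$ implies $\rho=\mathbb E[\sigma|Y]$. Using $\mathbb E[\sigma|U]=0$ once more,

$$a+b=\mathbb E\|\rho\|^2=\mathbb E[\rho^{\mathsf T}\sigma]=\mathbb E[\tilde\rho^{\mathsf T}\sigma]=q/t-\kappa b.$$

Eliminating $q$, we obtain

$$\frac{V/t-n}{\kappa t}=a+(1+\kappa)b.\tag{9}$$

By (8), the average over $j$ of $J(f_j\|\mathcal N(\mu_j,t\mathbf I))$ is $\kappa^2b$. In view of (7), Lemma 1 applies to every $f_j$ and gives

$$D_t\le\tfrac12(1+\kappa)\,r(\kappa)\,t\,\kappa^2b.\tag{10}$$

We now differentiate $F_\kappa(\mathbf f)$ with respect to $\kappa$, keeping $\mathbf f$ fixed. From (4) and (5),

$$\begin{aligned}
\partial_\kappa F_\kappa(\mathbf f)&=\frac{D_t}{\kappa^2}+t'\left[\frac{V/t-n}{2\kappa t}-\frac B{2(1-t)^2}\right]\\
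&=\frac{D_t}{\kappa^2}-\tfrac12(1+\kappa)\,r(\kappa)\,t\,b\;\le\;0.
\end{aligned}$$

The second equality uses (8), (9) and $t'=-r(\kappa)t$. The inequality is (10). Since $H(\kappa-\delta)\ge F_{\kappa-\delta}(\mathbf f)$, we conclude that

$$H(\kappa-\delta)\ge H(\kappa)-o(\delta)\qquad\text{as }\delta\downarrow0.$$

For any $\eta>0$, the continuous function $H(\kappa)-\eta\kappa$ must therefore attain its maximum over a compact interval at the left endpoint. Letting $\eta\to0$ shows that $H$ is non-increasing.

Together with Lemma 2(c), this gives $F_\kappa(\mathbf f)\le h(T+Z)$ for every $\kappa$ and every $\mathbf f$. As $\kappa\to\infty$ we have $t\to0$, and $D_t/\kappa\to V/(2e)$ by (4). Hence

$$h(Y)\le h(T+Z)+\frac{V+B}{2e}+\Big(\frac12-\frac1{2e}\Big)B.\tag{11}$$

It remains to pass to general $(T,M,A)$. Choose finite-valued functions $U_i$ of $T$ such that $T_i:=\mathbb E[T|U_i]\to T$ in $L^2$. Apply (11) to $U_i$, $T_i$ and $Y=A+\delta Z'$, where $\delta>0$ and $Z'$ is an independent standard Gaussian vector. Then $h(A)\le h(Y)$, and

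$$B=\mathbb E\big\|\mathbb E[M-T|U_i]\big\|^2\le\mathbb E\|M-T\|^2,\qquad V+B=\mathbb E\|A-T_i\|^2+n\delta^2.$$

Let $i\to\infty$, using the upper semicontinuity of $h$, and then let $\delta\to0$. Since $\mathbb E\|A-T\|^2=\mathbb E\|M-T\|^2+\mathbb E\|A-M\|^2$, we arrive at (3). ∎

## V. Converse Results for the Dirty MAC

We now return to the channel (1). Throughout this section, $\epsilon_Q$ denotes a quantity that tends to zero as $Q\to\infty$, uniformly in the block length and the code. It may change from line to line.

Since $\mathbb E\|Y\|^2\le n(\sqrt{KQ+1}+\sum_k\sqrt{P_k})^2$, Fano's inequality gives

$$n\sum_kR_k\le\frac n2\log(2\pi eKQ)-h(Y|W)+n\epsilon_Q+o(n).\tag{12}$$

The task is therefore to bound $h(Y|W)$ from below. We use the centered inputs $\tilde X_k:=X_k-\mathbb E[X_k|W_k]$. They are uncorrelated and satisfy $\mathbb E\|\tilde X_k\|^2\le nP_k$.

We also need to know that inputs of bounded power cannot remove the correlations created by strong interference. The next lemma is an elementary statement in the spirit of the continuity bounds in [15].

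**Lemma 3.** Let $G_0,\ldots,G_d$ be random vectors in $\mathbb R^n$ whose $n$ coordinate tuples are i.i.d. $\mathcal N(0,Q\mathbf C)$, where $\mathbf C$ is a fixed positive definite matrix. Let $W$ be independent of these vectors. Suppose $\mathbb E\|V_i-G_i\|^2\le nc$ for all $i$, with $c$ fixed. Then

$$I(V_0;V_1,\ldots,V_d|W)\ge I(G_0;G_1,\ldots,G_d)-n\epsilon_Q.$$

*Proof:* See Appendix B. ∎

### A. A Bound for Arbitrary Powers

**Theorem 2.** For every probability vector $(\pi_1,\ldots,\pi_K)$,

$$C(\underline P)\le\sum_{k=1}^K\frac{\pi_kP_k}{2\,(e-(e-1)\pi_k)}.\tag{13}$$

In particular, $\Gamma_K\ge e-(e-1)/K$.

*Proof:* Put $d_k:=e-(e-1)\pi_k$ and $\beta_k:=e/d_k-1$. Draw an index $\iota$ with distribution $\pi$, independently of everything else. Let $\theta_k:=-1$ if $k=\iota$ and $\theta_k:=\beta_k$ otherwise. A direct calculation gives

$$\mathbb E\theta_k=-\frac{\pi_k}{d_k},\qquad\operatorname{Var}\theta_k=\frac{e^2\pi_k(1-\pi_k)}{d_k^2}.$$

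Define

$$T:=\sum_k(S_k+X_k),\qquad M:=T+\sum_k(\mathbb E\theta_k)\tilde X_k,\qquad A:=T+\sum_k\theta_k\tilde X_k.$$

Then $\mathbb E[A|T,M,W]=M$. The $\tilde X_k$ are uncorrelated and independent of $\iota$, so Theorem 1 gives

$$\begin{aligned}
h(A|W)-h(Y|W)&\le n\sum_kP_k\left[\frac{\pi_k^2}{2d_k^2}+\frac{e\,\pi_k(1-\pi_k)}{2d_k^2}\right]\\
&=n\sum_k\frac{\pi_kP_k}{2d_k}.
\end{aligned}\tag{14}$$

On the event $\iota=k$, the reference signal is

$$A_k:=S_k+\mathbb E[X_k|W_k]+O_k,\qquad O_k:=\sum_{j\ne k}(S_j+X_j+\beta_j\tilde X_j).$$

The vector $S_k$ is independent of $(O_k,W)$. Apply Lemma 3 with $G_0=\sum_jS_j$ and $G_1=\sum_{j\ne k}S_j$, for which $I(G_0;G_1)=\frac n2\log K$. This gives

$$h(A_k|W)=h(S_k)+I(A_k;O_k|W)\ge\frac n2\log(2\pi eKQ)-n\epsilon_Q.$$

The same lower bound holds for $h(A|W)$, because $h(A|W)\ge h(A|W,\iota)$. Combining it with (14) and (12) proves (13). The last claim follows by taking $\pi_k=1/K$. ∎

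When $\pi$ is concentrated on one user, (13) reduces to $P_k/2$, the low-SNR form of Proposition 1. For two users, differentiating with respect to $\pi_1$ shows that (13) improves on this value whenever the ratio of the two powers is less than $e^2$.

### B. A Refinement for Two Users

The proof above uses the independence of the two users only through one correlation. We can use more of it by arranging many independent copies of the transmitters along a path. Each pair of neighbours forms a dirty MAC, and the noises of these channels may be correlated as we wish.

**Theorem 3.** For all $P>0$,

$$C_2(P)\le\frac{2P}{1+e+\sqrt{2+2e^2}}.$$

Equivalently, $\Gamma_2\ge\frac14\big(1+e+\sqrt{2+2e^2}\big)>1.9535$.

*Proof:* Fix a code and an integer $m\ge2$. Let $(W_i,S_i,X_i)$, $i\in[0:m]$, be independent copies of the variables of user 1 for even $i$ and of user 2 for odd $i$. Write $\mathbf W$ for the collection of all their messages.

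Let $\mathbf E$ be the $m\times m$ matrix with ones immediately above and below the diagonal and zeros elsewhere. Its eigenvalues are $2\cos\phi_l$, where $\phi_l=l\pi/(m+1)$ and $l\in[1:m]$. For $0\le z<1$, set

$$\Sigma:=\mathbf I-\frac z{1+z^2}\mathbf E.$$

This matrix is positive definite and has unit diagonal. Let $(Z_1,\ldots,Z_m)$ be Gaussian with covariance $\Sigma\otimes\mathbf I_n$, independent of the copies, and define

$$T_i:=S_{i-1}+X_{i-1}+S_i+X_i,\qquad Y_i:=T_i+Z_i,\qquad i\in[1:m].$$

Bold letters denote the stacked vectors. Each $Y_i$, together with its two messages, is distributed as in the original channel. Hence $h(Y_i|\mathbf W)=h(Y|W)$.

The vectors $G_i:=S_{i-1}+S_i$ have covariance $Q(2\mathbf I+\mathbf E)\otimes\mathbf I_n$, and $\det(2\mathbf I+\mathbf E)=m+1$. The chain rule and Lemma 3 give

$$\begin{aligned}
m\,h(Y|W)-h(\mathbf Y|\mathbf W)&=\sum_{i=2}^mI(Y_i;Y_1,\ldots,Y_{i-1}|\mathbf W)\\
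&\ge\frac n2\log\frac{2^m}{m+1}-n\epsilon_Q.
\end{aligned}\tag{15}$$

Here $m$ is held fixed as $Q\to\infty$.

For a real number $\beta$, define two reference signals by

$$A_i^+:=T_i-\tilde X_i+\beta\tilde X_{i-1},\qquad A_i^-:=T_i-\tilde X_{i-1}+\beta\tilde X_i.$$

Given $\mathbf W$, the vector $A_i^+$ equals $S_i$ plus a function of copy $i-1$. The vectors $A_1^+,\ldots,A_{i-1}^+$ depend only on copies $0,\ldots,i-1$. The chain rule therefore gives

$$h(\mathbf A^+|\mathbf W)\ge\frac{nm}2\log2\pi eQ.$$

The same bound holds for $\mathbf A^-$, by applying the chain rule in the reverse order. Let $\mathbf A$ equal $\mathbf A^+$ or $\mathbf A^-$ according to one independent fair coin. Then

$$h(\mathbf A|\mathbf W)\ge\frac{nm}2\log2\pi eQ.\tag{16}$$

With $\mathbf M:=\frac12(\mathbf A^++\mathbf A^-)$, we have $\mathbb E[\mathbf A|\mathbf T,\mathbf M,\mathbf W]=\mathbf M$ and

$$M_i-T_i=-\frac{1-\beta}2(\tilde X_{i-1}+\tilde X_i),\qquad A_i-M_i=\pm\frac{1+\beta}2(\tilde X_{i-1}-\tilde X_i),$$

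with the same sign for all $i$. We apply Theorem 1 with noise covariance $\Sigma\otimes\mathbf I_n$. The $\tilde X_i$ are uncorrelated and have energy at most $nP$, so

$$\begin{aligned}
h(\mathbf A|\mathbf W)-h(\mathbf Y|\mathbf W)\le{}&nP\,\frac{(1-\beta)^2}8\operatorname{tr}\big[\Sigma^{-1}(2\mathbf I+\mathbf E)\big]\\
&+nP\,\frac{(1+\beta)^2}{8e}\operatorname{tr}\big[\Sigma^{-1}(2\mathbf I-\mathbf E)\big].
\end{aligned}\tag{17}$$

The traces are sums over the eigenvalues of $\mathbf E$. As $m\to\infty$,

$$\frac1{2m}\operatorname{tr}\big[\Sigma^{-1}(2\mathbf I\pm\mathbf E)\big]\to\frac1\pi\int_0^\pi\frac{(1+z^2)(1\pm\cos\phi)}{1-2z\cos\phi+z^2}\,d\phi=\frac{1+z^2}{1\mp z}.$$

Combine (15), (16) and (17) with (12). Letting $n\to\infty$, then $Q\to\infty$, and then $m\to\infty$, we find

$$C_2(P)\le\frac{(1+z^2)P}4\left[\frac{(1-\beta)^2}{1-z}+\frac{(1+\beta)^2}{e(1+z)}\right].$$

The minimum of the right side over $\beta$ is

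$$\frac{(1+z^2)P}{1+e+(e-1)z}.$$

The choice $z=(\sqrt{2+2e^2}-1-e)/(e-1)\approx0.22$ gives the stated bound. ∎

### C. The Gap to the Lattice Strategy

Let $\underline\Gamma_2$ be the lower bound in Theorem 3. For $K\ge3$, let $\underline\Gamma_K:=e-(e-1)/K$.

**Theorem 4.** For every $K\ge2$,

$$\underline\Gamma_K\le\Gamma_K\le L_K<1.104\,\underline\Gamma_K,\qquad\frac{L_K}{\underline\Gamma_K}\le1+\frac{e-2}{1+(K-1)e}.$$

Hence the lattice strategy is within 0.43 dB of the minimum energy per bit. For $0<P\le L_K-1/K$, the sum capacity is less than $1.104$ times the lattice rate.

*Proof:* The bounds on $\Gamma_K$ follow from Proposition 2 and Theorems 2 and 3.

The function $\varphi(L):=L(1-\log L)$ is concave and decreasing on $(1,e)$. Its tangent at $L=e$ gives $\varphi(L)\le e-L$, so $L_K\le e-1/K$ by (2). Dividing by $\underline\Gamma_K\ge e-(e-1)/K$ gives the second inequality of the theorem. For $K\ge4$ its right side is below $1.079$.

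For the two remaining cases, $\varphi(2.156)<1/2$ and $\varphi(2.361)<1/3$. Therefore

$$\frac{L_2}{\underline\Gamma_2}<\frac{2.156}{1.9535}<1.104,\qquad\frac{L_3}{\underline\Gamma_3}<\frac{2.361}{2.1455}<1.104.$$

The last claim holds because the lattice rate equals $P/(2L_K)$ in the stated range. ∎

Table I compares the bounds.

**Table I. Bounds on the wideband loss $10\log_{10}\Gamma_K$, rounded to 0.01 dB.**

| $K$ | Single-user converse | New converse | Lattice strategy |
|---|---|---|---|
| 2 | 0 | 2.91 | 3.34 |
| 3 | 0 | 3.32 | 3.73 |
| 4 | 0 | 3.60 | 3.90 |
| 10 | 0 | 4.06 | 4.18 |

We expect that $\Gamma_K=L_K$, but we have not proved it. The constants in Theorem 1 cannot be improved, so further progress along these lines must make fuller use of the independence of the transmitters.

## Appendix A: Proof of Lemma 2

We use the two elementary bounds

$$h(Y)\le\log s+h(Y|U),\qquad h(Y|U)\le\frac n2\log\frac{2\pi eV}n.\tag{18}$$

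*Part (a).* For positive $\alpha_1,\alpha_2,\alpha_3$, consider

$$\sup_{\mathbf f}\big[h(Y)+\alpha_1h(Y|U)-\alpha_2V-\alpha_3B\big].$$

This is finite by (18), and it is convex in $(\alpha_1,\alpha_2,\alpha_3)$. It is therefore continuous on the open orthant. By (4), $H(\kappa)+\frac n{2\kappa}\log2\pi t$ is its value at the point $\big(\frac1\kappa,\frac1{2\kappa t},\frac1{2(1-t)}\big)$. Hence $H$ is finite and continuous.

By (18), $V$ and $B$ stay bounded along a maximizing sequence. The second moments are then bounded, so a subsequence converges weakly and its means converge. Along this subsequence the entropies and $-V$ are upper semicontinuous, and $B$ converges. The limit thus attains the supremum. Its entropies are finite, so its components have densities.

*Part (b).* Suppose a component $f_j$ of a maximizer vanishes on a bounded set $E$ of positive measure. Replace it by $(1-\delta)f_j+\delta\mathbf 1_E/|E|$. Then $h(f_j)$ increases by $\delta\log(1/\delta)+O(\delta)$. By concavity, $h(Y)$ decreases by at most $O(\delta)$, while $V$ and $B$ change by $O(\delta)$. For small $\delta$ this increases $F_\kappa$, a contradiction. Hence $f_j>0$ almost everywhere.

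Now replace $f_j$ by $(1+\delta\psi)f_j$, where $\psi$ is bounded and $\int\psi f_j=0$. The functions $f_j\log f_j$ and $f_j\log f$ are integrable, the latter because $p_jf_j\le f$. We may therefore differentiate at $\delta=0$, which gives

$$\int\psi f_j\left[\log f+\frac1\kappa\log f_j+\frac{\|y-\mu_j\|^2}{2\kappa t}+\frac{(\mu_j-x_j)^{\mathsf T}y}{1-t}\right]dy=0.$$

Since $\psi$ is arbitrary, the bracket is constant almost everywhere. This is (6).

*Part (c).* Let $v:=V/(nt)$. From (4) and (18),

$$D_t\ge\tfrac n2(v-1-\log v)\ge\tfrac n2(\log v-1),$$

where the second step uses $2\log v\le v$. Applying (18) again,

$$h(Y)\le\log s+\tfrac n2\log2\pi et+D_t+\tfrac n2.$$

The choice $f_j=\mathcal N(x_j,t\mathbf I)$ shows that $H(\kappa)\ge\frac n2\log2\pi et$. A maximizer therefore satisfies

$$\Big(\frac1\kappa-1\Big)D_t+\frac B{2(1-t)}\le\log s+\frac n2.$$

As $\kappa\to0$ we have $t\to1$, and hence $D_t\to0$ and $B\to0$. By Pinsker's inequality, $f_j$ converges weakly to $\mathcal N(x_j,\mathbf I)$. The second moments stay bounded because $v\to1$. Finally $H(\kappa)\le h(Y)$, and the claim follows from the upper semicontinuity of $h$. ∎

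## Appendix B: Proof of Lemma 3

Let $N\sim\mathcal N(0,\sqrt Q\,\mathbf I_n)$ be independent of all other variables. By data processing,

$$I(V_0;V_1,\ldots,V_d|W)\ge h(V_0+N|W)-h(V_0+N|V_1,\ldots,V_d,W).\tag{19}$$

Since $G_0$ is independent of $W$, the first term satisfies

$$\begin{aligned}
h(V_0+N|W)&=h(V_0+N|G_0,W)+I(G_0;V_0+N|W)\\
&\ge h(N)+h(G_0)-h(V_0-G_0+N)\\
&\ge h(G_0)-\tfrac n2\log\big(1+c/\sqrt Q\big).
\end{aligned}$$

For the second term, write $\mathbb E[G_0|G_1,\ldots,G_d]=\sum_ia_iG_i$, and let $Q\tau^2$ be the residual variance per coordinate. The numbers $a_i$ and $\tau>0$ depend only on $\mathbf C$. The second term in (19) is at most

$$\begin{aligned}
h\Big(V_0+N-\sum_ia_iV_i\Big)&\le\frac n2\log\Big\{2\pi e\Big[\Big(\tau\sqrt Q+\sqrt c\,\big(1+\sum_i|a_i|\big)\Big)^2+\sqrt Q\Big]\Big\}\\
&=h(G_0|G_1,\ldots,G_d)+n\epsilon_Q.
\end{aligned}$$

Substituting the two estimates into (19) proves the lemma. ∎
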